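# Fourier restriction on quantum Euclidean spaces beyond the Tomas–Stein exponent, uniformly in the deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Lai and Wang proved the Tomas–Stein theorem and the planar restriction theorem on the quantum Euclidean spaces $\mathcal R_\theta^d$, with constants independent of $\theta$. We prove $\theta$-independent restriction estimates beyond the Tomas–Stein exponent in every dimension $d\ge3$. The constants in fact decay like a power of $\|\theta\|$. We also show that in the whole range of Stein's conjecture the constants grow no faster than $\|\theta\|^{1/8}$, and we find the sharp decay exponent when $d=2$.

## 1. Introduction

Let $\theta$ be a real antisymmetric $d\times d$ matrix. The von Neumann algebra $\mathcal R^d_\theta$ is generated by unitaries $U(\xi)$, $\xi\in\mathbb R^d$, with
$$U(\xi)U(\eta)=e^{\frac i2\eta\cdot\theta\xi}U(\xi+\eta).\tag{1}$$
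As in [HLW], put $U(f)=\int f(\xi)U(\xi)\,d\xi$, $\tau(U(f))=f(0)$ and $\hat x(\xi)=\tau(xU(\xi)^*)$. Write $L_p=L_p(\mathcal R^d_\theta,\tau)$.

Let $\sigma$ be normalized surface measure on $S=S^{d-1}$. Let $C_\theta(q,p)$ be the best constant in
$$\|\hat x\|_{L^{q'}(\sigma)}\le C_\theta(q,p)\,\|x\|_{p'} .$$
This is the norm of the extension operator $g\mapsto\int gU\,d\sigma$ from $L^q(\sigma)$ to $L_p$, so smaller $p$ means a stronger result. Put
$$p_c=2+\frac2{d-1},\qquad p_0=2+\frac4{d-1}.$$
*Stein's range* is $p>p_c$, $p\ge\frac{d+1}{d-1}q'$, and $p_0$ is the Tomas–Stein exponent.

Dilation by $\rho$ replaces $\theta$ by $\rho^2\theta$. So even on one fixed quantum space, a scale-invariant estimate for spheres of all radii requires uniformity as $\|\theta\|\to\infty$.

### Known results

**Uniform bounds.** Hong, Lai and Wang [HLW] proved $\sup_\theta C_\theta(q,p)<\infty$ in Stein's range for $d=2$, and for $q=2$, $p\ge p_0$ when $d\ge3$. They asked whether the Tomas–Stein exponent can be passed. To my knowledge, no uniform bound with $d\geq 3$ and $p<p_0$ has been proved. The recent operator-valued local smoothing theorem of Lai and S. Liu [LL] is two-dimensional.

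**Fixed $\theta$.** For nondegenerate $\theta$, Luef and Samuelsen [LS] showed that $C_\theta(q,p)<\infty$ if and only if $C_0(q,p)<\infty$, with a loss exponential in $\|\theta\|$. Müller [Mü] made the loss polynomial. For $\theta=\lambda J$, with $J$ the standard symplectic matrix and $\lambda\ge1$, J. Liu [Li] gives
$$C_\theta(q,p)\lesssim\lambda^{(d+1+\varepsilon)(\frac12-\frac1p)}C_0(q,p).\tag{2}$$
Boulkhemair's $L^2$ bound for Weyl operators [Bk] allows $d/2$ in place of $d+1+\varepsilon$. These arguments compare an operator with its symbol, and [Li] shows that such a comparison cannot be uniform for any $p>2$.

**The classical case.** By the 2026 preprints of OpenAI [O, Cor. 9.3] and Chung [Ch, Thm. 1.1], $C_0(q,p)<\infty$ exactly in Stein's range. I use this as a black box, and only where indicated.

### New results

Let $h^*_\delta(e)$ be the supremum of the averages of $|h|$ over tubes of length $1$, radius $\delta$ and direction $e$. Let $K(\kappa)$ denote the classical Kakeya maximal estimate
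$$\|h_\delta^*\|_{L^\kappa(S)}\le C_\varepsilon\,\delta^{1-d/\kappa-\varepsilon}\|h\|_{L^\kappa(\mathbb R^d)}\qquad(0<\delta\le1,\ \varepsilon>0).$$

**Theorem A.** *Let $d\ge3$, and suppose that $K(\kappa)$ holds for some $\frac{d+1}2<\kappa\le d$. Put*
$$s=3-\frac2\kappa\quad(d=3),\qquad s=\frac{3d+3+2\kappa}8\quad(d\ge4).$$
*For every $p>\frac{2s}{s-1}$ there are $C,c>0$ such that, for all $\theta$,*
$$C_\theta(p,p)\le C(1+\|\theta\|)^{-c}.$$

Wolff [W1] proved $K(\frac{d+2}2)$. The classical restriction theorem implies $K(d)$; see [W2, Ch. 10]. Theorem A therefore gives uniform bounds in the following ranges.

| | $d=3$ | $d\ge4$ |
|---|---|---|
| Previously known [HLW] | $p\ge4$ | $p\ge2+\frac{16}{4d-4}$ |
| Theorem A with [W1] only | $p>\frac{11}3$ | $p>2+\frac{16}{4d-3}$ |
| Theorem A with [O] | $p>\frac72$ | $p>2+\frac{16}{5d-5}$ |

The next theorem improves (2) in the range $p<p_0$, and covers all $\theta$ and all $d$.

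**Theorem B.** *For $d\ge2$, $2<p<p_0$ and $1\le q<\infty$,*
$$C_\theta(q,p)\lesssim(1+\|\theta\|)^{\frac{d-1}4(\frac12-\frac1p)}\,C_0(q,p).$$
*Consequently, by [O, Ch], for every $\theta$ the constant $C_\theta(q,p)$ is finite exactly in Stein's range, and there it is $O\big((1+\|\theta\|)^{\frac{d-1}{8d}}\big)$.*

The last theorem sharpens the planar theorem of [HLW].

**Theorem C.** *Let $d=2$, $\lambda=\|\theta\|\ge1$, $p>4$ and $p\ge3q'$. If $q<4$, then $C_\theta(q,p)\approx\lambda^{\frac1p-\frac1{3q'}}$. If $q\ge4$, then $\lambda^{\frac1p-\frac14}\lesssim C_\theta(q,p)\lesssim_\varepsilon\lambda^{\frac1p-\frac14+\varepsilon}$.*

I do not prove a uniform bound in all of Stein's range for $d\ge3$.

### Method

The outline follows Bourgain [Bo]: a local Tomas–Stein inequality, a Kakeya estimate, and a passage from local to global. Three further steps are needed.

1. An operator-valued Tomas–Stein inequality reduces noncommutative norms to norms of ordinary functions, with a loss depending on $\theta$ (§3).
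2. The dispersive estimate improves as $\theta$ grows (§5).
3. At a suitable scale the gain pays for the loss (§6).

I also use Tomas's dyadic decomposition [To], two-sided weights as in Pisier's space $OH$ [P], and Berezin quantization as in Werner [We]. The tensor identity in §5 is a variant of the one in [HLW, §5]. That paper uses the opposite algebra, which cancels the twist. Here the twist is doubled.

Implicit constants may depend on $d$, the exponents, $\varepsilon$ and $M$, but never on $\theta$. Standard facts about noncommutative $L_p$ spaces are in [PX].

## 2. Preliminaries

Orthogonal changes of variable preserve $C_\theta(q,p)$ [HLW, §3]. We may therefore assume that $\theta$ is block diagonal, with $|\theta|=\operatorname{diag}(\mu_1,\dots,\mu_d)$ and $\mu_1\ge\dots\ge\mu_d$. Here $\mu_{2j-1}=\mu_{2j}$, and $\mu_d=0$ if $d$ is odd.

The translations $\alpha_yU(\xi)=e^{iy\cdot\xi}U(\xi)$ are trace-preserving automorphisms. We have
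$$\|\hat x\|_{L^2}=\|x\|_2,\qquad\widehat{\alpha_yx}(\xi)=e^{iy\cdot\xi}\hat x(\xi),\qquad\widehat{x^*}(\xi)=\overline{\hat x(-\xi)}.$$
For $r\ge1$ define
$$\Sigma_r=\Big\{\xi:\big||\xi|-1\big|\le\frac1{4r}\Big\},\qquad\ell_i=(r^2+\mu_i)^{1/2},\qquad\Delta(r)=\prod_{i=1}^d\ell_i .$$

Let $w=U(e^{-\frac12\sum\ell_i^2\xi_i^2})$. Then $\tau(w)=1$ and $w\ge0$. To see positivity, note that $w$ is a product of commuting factors, one for each block. In a block with parameter $\mu>0$, the element $\frac\mu{2\pi}U(e^{-\mu|\xi|^2/4})$ is a projection, and the factor is a positive Gaussian superposition of its translates. In a direction with $\mu_i=0$, the factor is an ordinary Gaussian function.

For $0\le\rho\in L_1$ and a function $f$ on $\mathbb R^d$, set
$$H\rho(z)=\tau(\rho\,\alpha_zw)=\int\hat\rho(\xi)\hat w(\xi)e^{-iz\cdot\xi}d\xi,\qquad Qf=(2\pi)^{-d}\int f(z)\,\alpha_zw\,dz .$$
We have $H\rho\ge0$ and $\int H\rho=(2\pi)^d\tau(\rho)$. Hence $Q$ is positive and unital. It is also contractive from $L^1$ to $L_1$, so
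$$\|Qf\|_t\le\|f\|_{L^t}\qquad(1\le t\le\infty).\tag{3}$$

Fix a real even Schwartz function $\psi$ with $\psi\ge1$ on $[-1,1]^d$ and Fourier support in $B(0,\frac14)$. Put $\Phi=r^{-d}\psi(\cdot/r)^2$. Comparing Fourier transforms gives
$$Q(\Phi*H\rho)=\int(\Phi*G)(y)\,\alpha_y\rho\,dy,\qquad G(y)=\frac{e^{-\sum y_i^2/(4\ell_i^2)}}{(4\pi)^{d/2}\Delta(r)} .\tag{4}$$

If $A\in L_2$ and $\hat A$ has compact support, then $H(AA^*)(z)=\|u_A(z)\|_2^2$, where
$$u_A(z)=w^{1/2}\alpha_{-z}A=\int e^{-iz\cdot\xi}\hat A(\xi)\,w^{1/2}U(\xi)\,d\xi .\tag{5}$$
Each $w^{1/2}U(\xi)$ is a unit vector of $L_2$. Thus $u_A$ is a classical Hilbert-space-valued Fourier integral whose density has norm $|\hat A(\xi)|$.

## 3. Reduction to classical norms

In this section $2<p<p_0$ and $\gamma=1-\frac2p$, so $0<\gamma<\frac2{d+1}$.

**Lemma 1.** *Let $r\ge1$, and let $F\in L^2(\mathbb R^d;L_2)$ have Fourier support in $\{||\xi|-1|\le\frac1{2r}\}$. Then*
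$$\|F\|_{L^p(\mathbb R^d;L_p)}^2\lesssim r^{-\gamma\frac{d+1}2}\Big\|\int FF^*\Big\|_{p/2}^{1/2}\Big\|\int F^*F\Big\|_{p/2}^{1/2}.$$

*Proof.* Let $\Pi$ be the Fourier projection onto this shell, and $K$ its convolution kernel. Polar coordinates give $|K(y)|\lesssim r^{-1}(1+|y|)^{-(d-1)/2}$. A smooth dyadic partition in $y$ gives $K=\sum_{j\ge0}K_j$ with
$$\|K_j\|_\infty\lesssim r^{-1}2^{-j(d-1)/2},\qquad\|\hat K_j\|_\infty\lesssim\min(1,2^j/r).$$

We test $F$ against a simple function $X$ with $\int\|X\|_{p'}^{p'}=1$, whose values are bounded operators with supports of finite trace. Let $X=v|X|$ be the pointwise polar decomposition. For $\eta>0$ and $0\le\operatorname{Re}z\le1$, put
$$P=|X^*|^{p'},\quad P'=|X|^{p'},\quad a=\eta+\int P,\quad b=\eta+\int P',$$
$$X_z=a^{-z/4}\,v|X|^{p'(1+z)/2}\,b^{-z/4}.$$
The function
$$h_j(z)=\iint K_j(y-y')\,\tau\big(X_{\bar z}(y)^*X_z(y')\big)\,dy\,dy'$$
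is bounded and analytic on the strip. On $\operatorname{Re}z=0$, Plancherel's theorem gives $|h_j(z)|\le\|\hat K_j\|_\infty$.

On $\operatorname{Re}z=1$ we have $v|X|^{p'(1+z)/2}=P^{1/2}v_zP'^{1/2}$ with $\|v_z\|\le1$. By cyclicity, the trace in $h_j$ is at most
$$\big\|P(y)^{1/2}a^{-z/2}P(y')^{1/2}\big\|_2\,\big\|P'(y')^{1/2}b^{-z/2}P'(y)^{1/2}\big\|_2$$
in absolute value. The square of the first factor has double integral $\tau\big((a-\eta)^2a^{-1}\big)\le\tau(a-\eta)=1$. The same holds for the second factor. Hence $|h_j(z)|\le\|K_j\|_\infty$.

Let $Y=X_\gamma=a^{-\gamma/4}Xb^{-\gamma/4}$. The three lines theorem and $0<\gamma<\frac2{d+1}$ give
$$\|\Pi Y\|_{L^2(L_2)}^2=\sum_jh_j(\gamma)\le\sum_j\|\hat K_j\|_\infty^{1-\gamma}\|K_j\|_\infty^\gamma\lesssim r^{-\gamma\frac{d+1}2}.$$
Since $a$ and $b$ do not depend on $y$, the function $F_1=a^{\gamma/4}Fb^{\gamma/4}$ satisfies $\Pi F_1=F_1$. Therefore
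$$\Big|\int\tau(X^*F)\Big|=\Big|\int\tau(Y^*F_1)\Big|\le\|\Pi Y\|_{L^2(L_2)}\|F_1\|_{L^2(L_2)}.$$
By Cauchy–Schwarz,
$$\|F_1\|_{L^2(L_2)}^2=\int\tau(F^*a^{\gamma/2}Fb^{\gamma/2})\le\tau\Big(a^\gamma\!\int FF^*\Big)^{1/2}\tau\Big(b^\gamma\!\int F^*F\Big)^{1/2}.$$
For $\rho\ge0$, Hölder's inequality gives $\tau(a^\gamma\rho)\le\|\rho\|_{p/2}+\eta^\gamma\tau(\rho)$, and likewise for $b$. Let $\eta\to0$ and take the supremum over $X$. ∎

**Proposition 2.** *Put $N(A)=\|\Phi*H(AA^*)\|_{L^{p/2}(\mathbb R^d)}$. If $A\in L_2$ and $\hat A$ is supported in $\Sigma_r$, then*
$$\|A\|_p^2\lesssim\big(r^{-\frac{d+1}2}\Delta(r)\big)^\gamma\big(N(A)+N(A^*)\big).$$

*Proof.* For $\rho\ge0$ write $\rho_r=r^{-d}\int_{[0,r]^d}\alpha_y\rho\,dy$. Apply Lemma 1 to $F(y)=\psi(y/r)\alpha_yA$. Splitting $\mathbb R^d$ into cubes of side $r$ gives $\|\int FF^*\|_{p/2}\lesssim r^d\|(AA^*)_r\|_{p/2}$, and similarly for $F^*F$. Since $\|F\|_{L^p(L_p)}\approx r^{d/p}\|A\|_p$, we get
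$$\|A\|_p^2\lesssim r^{\gamma\frac{d-1}2}\big(\|(AA^*)_r\|_{p/2}+\|(A^*A)_r\|_{p/2}\big).\tag{6}$$

The box $I=\prod_i[0,r\lfloor\ell_i/r\rfloor]$ is tiled by $n\approx\Delta(r)r^{-d}$ cubes $y_j+[0,r]^d$. On $I$ we have $\Phi*G\gtrsim1/\Delta(r)$. So (4) gives the operator inequality
$$\sum_{j=1}^n\alpha_{y_j}\rho_r\le Cn\,Q(\Phi*H\rho).$$
For positive operators and $t\ge1$ one has $\sum\tau(a_j^t)\le\tau((\sum a_j)^t)$ [FK, §4]. Taking $t=p/2$ and using (3), we obtain
$$\|\rho_r\|_{p/2}\lesssim n^\gamma\,\|\Phi*H\rho\|_{L^{p/2}}.$$
Insert this in (6). ∎

**Proof of Theorem B.** Take $r=(1+\|\theta\|)^{1/2}$, so that $\Delta(r)\approx r^d$. Let $g\in L^q(\sigma)$. Let $\phi$ be a smooth probability density supported in $B(0,\frac1{4r})$, and put $A=U(\phi*(g\sigma))$. By (5),
$$u_A(z)=\int\phi(\zeta)e^{-iz\cdot\zeta}\Big(\int_Se^{-iz\cdot\xi}g(\xi)\,w^{1/2}U(\xi+\zeta)\,d\sigma(\xi)\Big)d\zeta .$$
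By the Marcinkiewicz–Zygmund theorem, the classical extension operator acts on Hilbert-space-valued functions with norm $\lesssim C_0(q,p)$. Hence $N(A)\lesssim C_0(q,p)^2\|g\|_q^2$, and the same holds for $A^*$. Proposition 2 gives
$$\|A\|_p\lesssim r^{\gamma(d-1)/4}\,C_0(q,p)\|g\|_q.$$
Pair $A$ with a Schwartz element $x$ and let $\phi\to\delta_0$. This proves the stated inequality.

Conversely, testing on $x=Qf$ and using (3) shows that $C_\theta(q,p)<\infty$ implies $C_0(q,p)<\infty$.

For the growth bound it suffices, by Hölder's inequality, to treat the line $p=\frac{d+1}{d-1}q'$. For $p\ge p_0$ the bound is uniform, by [HLW] and interpolation with $C_\theta(1,\infty)\le1$. For $p_c<p<p_0$, interpolate between $(2,p_0)$ and a point of the line with exponent $p_1$ close to $p_c$. As $p_1\to p_c$, the resulting power of $1+\|\theta\|$ tends to a number strictly below $\frac{d-1}4(\frac12-\frac1{p_c})=\frac{d-1}{8d}$. ∎

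## 4. A local estimate from Kakeya

Let $R\ge1$. Partition $S$ into the Voronoi cells $S_\nu$ of a maximal $R^{-1/2}$-separated set. Put $\Theta_\nu=\{\xi\in\Sigma_R:\xi/|\xi|\in S_\nu\}$. Define a function on $S$ by
$$a_R(x)=\Big(\frac R{\sigma(S_\nu)}\int_{\Theta_\nu}|\hat x|^2\Big)^{1/2}\quad\text{on }S_\nu .$$

**Proposition 3.** *Assume $K(\kappa)$ with $\frac{d+1}2<\kappa\le d$. Put*
$$\varrho=\frac{2\kappa}{\kappa+1},\qquad\Gamma(r)=r^{\kappa-\frac{3d+1}2}\Delta(r).$$
*If $R^{1/2}\le r\le R$, then for $x\in L_1\cap L_\infty$,*
$$\|a_R(x)\|_{L^\varrho(\sigma)}^2\lesssim R^\varepsilon\,\Gamma(r)^{1/\kappa}\|x\|_\varrho^2 .$$

*Proof.* Let $p=\varrho'=2\kappa'$, so $\gamma=1/\kappa$ and $p<p_0$. Let $\hat A\in L^2$ be supported in $\Sigma_R\subset\Sigma_r$. Put $\hat A_\nu=1_{\Theta_\nu}\hat A$ and $u_\nu=u_{A_\nu}$. Let $g=\sigma(S_\nu)^{-1/2}\|A_\nu\|_2$ on $S_\nu$.

The $1/r$-neighbourhoods of the $\Theta_\nu$ have bounded overlap. Plancherel's theorem, applied to $\psi((z-\cdot)/r)u_A$, gives
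$$\Phi*\|u_A\|_2^2\lesssim\sum_\nu\Phi*\|u_\nu\|_2^2 .$$
Each $\Theta_\nu$ lies in a box of dimensions $CR^{-1/2}\times\dots\times CR^{-1/2}\times CR^{-1}$. The reproducing formula for this box and Cauchy–Schwarz give $\|u_\nu\|_2^2\lesssim k_\nu*\|u_\nu\|_2^2$. Here $k_\nu\ge0$ is an even, $L^1$-normalized, rapidly decreasing bump adapted to the dual box.

Let $\mathcal Mh(e)$ be the maximal average of $|h|$ over tubes of radius $r$, length $R$ and direction $e$. Since $r\ge R^{1/2}$, for every $e\in S_\nu$ the kernel $\Phi*k_\nu$ is dominated by a combination of normalized indicators of such tubes, with total weight $O(1)$. Also $\int\|u_\nu\|_2^2=(2\pi)^d\|A_\nu\|_2^2$ by (5). Thus, for $h\ge0$,
$$\int h\,\big(\Phi*\|u_A\|_2^2\big)\lesssim\sum_\nu\|A_\nu\|_2^2\,\inf_{S_\nu}\mathcal Mh\le\|g\|_{L^p(\sigma)}^2\|\mathcal Mh\|_{L^\kappa(\sigma)}.$$
Rescaling $K(\kappa)$ with $\delta=r/R$ gives $\|\mathcal Mh\|_\kappa\lesssim R^{\varepsilon-1}r^{1-d/\kappa}\|h\|_\kappa$. Hence
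$$N(A)\lesssim R^{\varepsilon-1}r^{1-d/\kappa}\|g\|_p^2.$$
The same argument with the sets $-\Theta_\nu$ bounds $N(A^*)$. By Proposition 2,
$$\|A\|_p^2\lesssim R^{\varepsilon-1}\Gamma(r)^{1/\kappa}\|g\|_p^2 .$$
Choose $\hat A$ to be a nonnegative multiple of $\hat x$ on each $\Theta_\nu$. Then $\tau(A^*x)=R^{-1/2}\int a_R(x)\,g\,d\sigma$, and duality finishes the proof. ∎

## 5. A dispersive estimate that improves with $\theta$

A *Weyl system* for an antisymmetric matrix $\Xi$ on $\mathbb R^n$ is a strongly continuous unitary family $Z(\xi)$ satisfying (1) with $\Xi$ in place of $\theta$. Write $Z(f)=\int fZ$. Then
$$Z(f)^*Z(g)=Z(h),\qquad h(\zeta)=\int\overline{f(\xi)}\,g(\xi+\zeta)\,e^{-\frac i2\zeta\cdot\Xi\xi}\,d\xi .\tag{7}$$

**Lemma 4.** *If $f$ is smooth and supported in $\{|\xi|\le2\}$, then $\|Z(f)\|\lesssim\|f\|_{C^{n+1}}\det(1+\Xi)^{-1/2}$.*

*Proof.* Take $g=f$ in (7) and integrate by parts. This gives
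$$|h(\zeta)|\lesssim\|f\|_{C^{n+1}}^2(1+|\zeta|+|\Xi\zeta|)^{-n-1}.$$
Now use $\|Z(f)\|^2\le\|h\|_{L^1}$ and $|\zeta|^2+|\Xi\zeta|^2=|(1+\Xi)\zeta|^2$. ∎

From now until §7, let $d\ge3$. For $T\ge1$ define
$$D(T)=\frac{T^{1/2}}{T+\mu_d}\,\Delta(T^{1/2}).$$
Explicitly, $D(T)=\prod_{i\le d-1}(T+\mu_i)^{1/2}$ for odd $d$, and $D(T)=T^{1/2}\prod_{i\le d-2}(T+\mu_i)^{1/2}$ for even $d$. So $D$ is continuous and increasing, and $D(T)\ge T$.

For $e\in S$, let $\theta_e$ be the compression of $\theta$ to $e^\perp$. By Cramer's rule,
$$\det(T+\theta_e)=\det(T+\theta)\;e\cdot(T+\theta)^{-1}e=\prod_i(T^2+\mu_i^2)^{1/2}\sum_i\frac{Te_i^2}{T^2+\mu_i^2}.$$
Keep only the term $i=d$. Also $\det(T+\theta_e)\ge T^{d-1}$, by antisymmetry. Hence
$$\det(T+\theta_e)^{1/2}\gtrsim T^{\frac{d-1}2}+|e_d|\,D(T).\tag{8}$$

Fix an even $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$. Put
$$\chi(u)=\int e^{itu}\varphi(t)\,dt,\qquad\chi_T(\xi)=T\chi\big(T(|\xi|^2-1)\big).$$

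**Proposition 5.** *Let $T\ge1$ and $\delta\ge0$. Let $b$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$, with $|\nabla^kb|\le C_kT^{k/2}$ for all $k\ge0$. Let $x\in L_1$ satisfy $\hat x(\xi)=0$ whenever $|\xi_d|<\delta$. Then, for all $\varepsilon,M>0$,*
$$\Big|\int b\,(\chi_T-\chi_{T/2})\,|\hat x|^2\,d\xi\Big|\lesssim\Big(\frac{T^\varepsilon}{T^{(d-1)/2}+\delta D(T)}+T^{-M}\Big)\|x\|_1^2 .$$

*Proof.* The family $Z(\xi)=U(\xi)\otimes U(-\xi)$ is a Weyl system for $2\theta$, and
$$|\hat x(\xi)|^2=(\tau\otimes\tau)\big((x^*\otimes x)Z(\xi)\big).$$
Therefore, for integrable $m$,
$$\Big|\int m\,|\hat x|^2\Big|\le\|Z(m)\|\,\|x\|_1^2 .\tag{9}$$

We have $\chi_T-\chi_{T/2}=T\beta(T(|\xi|^2-1))$, where $\beta(u)=\int e^{itu}(\varphi(t)-\varphi(2t))\,dt$. The integration is over $\frac12\le|t|\le2$. By splitting $\beta$ in two, we may assume that $t$ has a fixed sign.

Use a smooth partition of unity in $\xi/|\xi|$ to split $b\,T\beta(T(|\xi|^2-1))$ into pieces $m_\nu$. Take the caps to have diameter $T^{-1/2}/10$ and bounded overlap. Discard the pieces on whose support $\hat x$ vanishes. Each remaining cap contains a point $e^\nu$ with $|e^\nu_d|\ge\delta/2$. By (9), it suffices to bound $\|\sum_\nu Z(m_\nu)\|$.

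*One piece.* Let $e=e^\nu$ and write $\xi=ye+T^{-1/2}u$ with $u\perp e$. On the support of $m_\nu$ we have $|u|\le1$ and $y\approx1$. Also $T(|\xi|^2-1)=T(y^2-1)+|u|^2$. So $m_\nu$ and its $u$-derivatives are $O\big(T(1+T|y-1|)^{-2}\big)$.

For fixed $y$, the family $u\mapsto Z(ye)^*Z(\xi)$ equals $Z(T^{-1/2}u)$ times a character of $u$. It is therefore a Weyl system for $2\theta_e/T$. Apply Lemma 4, integrate in $y$, and use (8):
$$\|Z(m_\nu)\|\lesssim T^{-\frac{d-1}2}\det(1+2\theta_e/T)^{-1/2}\lesssim\frac1{T^{(d-1)/2}+\delta D(T)} .\tag{10}$$

*Separated pieces.* Suppose $|e^\nu-e^{\nu'}|\ge T^{\varepsilon-1/2}$. Let $h$ be given by (7) with $f=m_\nu$ and $g=m_{\nu'}$. It vanishes unless $T^{\varepsilon-1/2}\lesssim|\zeta|\le4$.

The twisting factor in (7) is constant on lines parallel to $\zeta$, so we integrate along these lines first. Write $\xi=\xi^\perp+(y-|\zeta|/2)\,\zeta/|\zeta|$ with $\xi^\perp\perp\zeta$. The arguments of the two factors $\beta$ are then
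$$T(c+y^2-y|\zeta|)\qquad\text{and}\qquad T(c+y^2+y|\zeta|),$$
with $c$ independent of $y$. Split the integral using $\varphi(8y/|\zeta|)$.

Where $|y|\ge|\zeta|/8$, the two arguments differ by at least $T|\zeta|^2/4\gtrsim T^{2\varepsilon}$. Since $\beta$ is Schwartz, the integrand is $O(T^{-M})$.

Where $|y|\le|\zeta|/4$, expand the two factors $\beta$ as integrals in $t$ and $t'$. The phase is quadratic in $y$, with derivative
$$T\big[(t+t')|\zeta|+2(t'-t)y\big].$$
Because $t$ and $t'$ have the same sign, this has modulus at least $T|\zeta|/2$. In the variable $T^{1/2}y$, the phase has first derivative $\gtrsim T^\varepsilon$ in modulus and second derivative $O(1)$. The amplitude and all its derivatives are $O(T^2)$. Repeated integration by parts gives $O(T^{-M})$.

Thus $\|Z(m_\nu)^*Z(m_{\nu'})\|\le\|h\|_{L^1}\lesssim T^{-M}$ for every $M$. The same argument bounds $Z(m_\nu)Z(m_{\nu'})^*$, since it used only that the twist is constant on these lines.

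Each $\nu$ has $O(T^{\varepsilon(d-1)})$ neighbours $\nu'$ that are not separated from it. The Cotlar–Stein lemma and (10) finish the proof, after renaming $\varepsilon$ and $M$. ∎

## 6. Proof of Theorem A

Let $\|x\|_\infty\le1$ and $\|x\|_1\le V$. Fix $\Lambda>0$ and put
$$\Omega=\{e\in S:|\hat x(e)|>\Lambda\},\qquad\omega=\sigma(\Omega),\qquad W=V/\omega,$$
where we may assume $\omega>0$. We shall prove that, for small $\varepsilon>0$,
$$\Lambda^2\omega\lesssim V\,W^{\frac1s+2\varepsilon}.\tag{11}$$
If $V\le1$, this follows from $\Lambda\le V$ and $\omega\le1$. So assume $V\ge1$, and put $B=W^{1/s}\ge1$.

### Step 1. Choice of scales

Let $R$ be the least number $\ge B$ with $D(R)\ge W/B$. Since $D(T)\ge T$, we have $R\le W$.

We claim that if $R>B$, then some $r\in[R^{1/2},R]$ satisfies
$$\Gamma(r)\,W\lesssim B^\kappa .\tag{12}$$
In this case $D(R)=W/B=B^{s-1}$.

*Case $d=3$.* Take $r^2=R+\mu_1=D(R)=B^{s-1}$. Then $R\le r^2\le R^2$ and $\Delta(r)\lesssim r^3$. Since $s=3-2/\kappa$,
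$$\Gamma(r)W\lesssim r^{\kappa-2}B^s=B^{\frac{(s-1)(\kappa-2)}2+s}=B^\kappa .$$

*Case $d\ge4$.* Take $r^2=R+\mu_d$. Since $s\le d-\frac12$,
$$R^{1/2}r^{d-2}\le D(R)=B^{s-1}\le R^{d-3/2},$$
so $r\le R$. Moreover $r^2+\mu_i\le2(R+\mu_i)$, so
$$\Delta(r)\lesssim\Delta(R^{1/2})=r^2R^{-1/2}B^{s-1}.$$
We have $\kappa+2\le\frac{3d+1}2$ and $r^2\ge R\ge B$. By the definition of $s$,
$$\Gamma(r)W\lesssim r^{\kappa+2-\frac{3d+1}2}R^{-1/2}B^{2s-1}\le B^{\frac\kappa2-\frac{3d+3}4+2s}=B^\kappa .$$
This proves (12).

### Step 2. Removing bad directions

Let $\delta=c_0\omega$, where $c_0>0$ is a small constant depending only on $d$. Define $x_1$ by
$$\hat x_1(\xi)=\big(1-\varphi(\xi_d/\delta)\big)\hat x(\xi).$$
Then $x_1$ is an integral of translates of $x$ against a measure of total variation $O(1)$. Hence $\|x_1\|_t\lesssim V^{1/t}$ for $1\le t\le\infty$. Also $\hat x_1=0$ for $|\xi_d|<\delta$, and $\hat x_1=\hat x$ for $|\xi_d|\ge2\delta$.

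Put $a=a_R(x_1)$. We next find a union $E$ of cells $S_\nu$ such that
$$\sigma(E)\le\delta,\qquad\int_{S\setminus E}a^2\,d\sigma\lesssim W^\varepsilon BV .\tag{13}$$
If $R=B$, take $E=\emptyset$ and use $\int a^2d\sigma\le R\|x_1\|_2^2$.

If $R>B$, take $E=\{a>\delta^{-1/\varrho}\|a\|_\varrho\}$. Chebyshev's inequality gives $\sigma(E)\le\delta$. Since $2/\varrho=1+1/\kappa$, Proposition 3 and (12) give
$$\int_{S\setminus E}a^2\,d\sigma\le\delta^{-1/\kappa}\|a\|_\varrho^2\lesssim R^\varepsilon V\big(\Gamma(r)W\big)^{1/\kappa}\lesssim W^\varepsilon BV .$$

The $R^{-1/2}$-neighbourhood $E^+$ of $E$ has measure $O(\delta)$. By mollification, choose a smooth $b:\mathbb R^d\to[0,1]$ supported in $\{\frac12\le|\xi|\le2\}$ such that

- $b(\xi)=0$ when $\xi/|\xi|\in E$;
- $b=1$ on $S\setminus E^+$;
- $|\nabla^kb|\le C_kR^{k/2}$ for all $k$.

For $c_0$ small, the set $E^+\cup\{e\in S:|e_d|<2\delta\}$ has measure at most $\omega/2$. Therefore
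$$\Lambda^2\omega\le2\int_Sb\,|\hat x_1|^2\,d\sigma .\tag{14}$$

### Step 3. From the shell to the sphere

As $T\to\infty$, the measures $b\chi_T\,d\xi$ converge weakly to $c_d\,b\,d\sigma$, with $c_d>0$. The function $\hat x_1$ is continuous. So for any $T_0\ge1$, with $T_k=2^kT_0$,
$$c_d\int_Sb\,|\hat x_1|^2d\sigma=\int b\chi_{T_0}|\hat x_1|^2+\sum_{k\ge1}\int b(\chi_{T_k}-\chi_{T_k/2})|\hat x_1|^2 .\tag{15}$$
Take $T_0=W^\varepsilon R$, and take $M$ large in terms of $\varepsilon$.

On $\Sigma_R$ we have $|\chi_{T_0}|\lesssim W^\varepsilon R$. Off $\Sigma_R$ we have $|\chi_{T_0}|\lesssim T_0W^{-\varepsilon M}\lesssim1$. By (13), the first term in (15) is
$$\lesssim W^\varepsilon\int_{S\setminus E}a^2\,d\sigma+\|x_1\|_2^2\lesssim W^{2\varepsilon}BV .$$

For the other terms, $D(T_k)\ge\max(T_k,W/B)\ge T_k^{2\varepsilon}(W/B)^{1-2\varepsilon}$. Proposition 5 applies because $T_k\ge R$. It bounds their sum by a constant times
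$$V^2\sum_k\Big(\frac{T_k^\varepsilon}{\omega D(T_k)}+T_k^{-M}\Big)\lesssim VW(W/B)^{2\varepsilon-1}+V^2W^{-\varepsilon M}\lesssim W^{2\varepsilon}BV .$$
Together with (14), this proves (11).

### Step 4. Strong type

Let $\frac{2s}{s-1}<p<\infty$, so that $1-\frac2p>\frac1s$. The bound (11) also holds with the exponent $1-\frac2p$: for $V\ge1$ because $W\ge1$, and for $V\le1$ by the same trivial argument as before. By homogeneity, this says
$$\|\hat x\|_{L^{p',\infty}(\sigma)}\lesssim\|x\|_1^{1/p'}\|x\|_\infty^{1/p}.$$
Apply real interpolation between two such exponents. The interpolation constants do not depend on the algebra [PX]. We obtain
$$\sup_\theta C_\theta(p,p)<\infty\qquad\text{for all }p>\tfrac{2s}{s-1}.\tag{16}$$

### Step 5. Decay

Let $\lambda=\|\theta\|\ge1$ and $x\in L_1$. Use (15) with $x$ in place of $x_1$, and with a fixed radial cutoff $b$ equal to $1$ on $S$.

Bound the first term by (9) and Lemma 4, using $\|b\chi_{T_0}\|_{C^{d+1}}\lesssim T_0^{d+2}$ and $\det(1+2\theta)\ge\lambda^2$. Bound the other terms by Proposition 5 with $\delta=0$. This gives
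$$\int_S|\hat x|^2d\sigma\lesssim\big(T_0^{d+2}\lambda^{-1}+T_0^{-1/2}\big)\|x\|_1^2 .$$
With $T_0=\lambda^{1/(d+3)}$ we get $C_\theta(\infty,\infty)\lesssim\lambda^{-1/(4d+12)}$. Complex interpolation with (16), at an exponent between $\frac{2s}{s-1}$ and $p$, proves Theorem A. ∎

## 7. Proof of Theorem C

Here $\mathcal R^2_\theta\cong B(L^2(\mathbb R))$ and $\tau=\frac\lambda{2\pi}\operatorname{Tr}$.

*Upper bounds.* For $p_1\le p$, monotonicity of Schatten norms gives
$$C_\theta(q,p)\le(\lambda/2\pi)^{\frac1p-\frac1{p_1}}\,C_\theta(q,p_1).$$
Apply [HLW, Thm. 1.1] with $p_1=3q'$ if $q<4$, and with $p_1$ slightly above $4$ if $q\ge4$.

*Lower bounds.* A rank-one $x$ with $\|x\|_1=1$ has $\|x\|_{p'}\approx\lambda^{-1/p}$. We use two such operators.

First, let $\rho=U(e^{-(\lambda^{4/3}\xi_1^2+\lambda^{2/3}\xi_2^2)/4})$. It is obtained from $U(e^{-\lambda|\xi|^2/4})$ by a dilation of determinant one. So it is positive, of rank one and of trace one. For $x=\rho\,U((1,0))$ we have $|\hat x(\xi)|=\hat\rho(\xi-(1,0))$, which is $\gtrsim1$ on an arc of $S$ of length $\lambda^{-1/3}$. Hence $C_\theta(q,p)\gtrsim\lambda^{\frac1p-\frac1{3q'}}$.

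Second, let $x=\frac{2\pi}\lambda|h_0\rangle\langle h_n|$, where $(h_n)$ is the Hermite basis. The standard formula for the matrix coefficients [Fo, Ch. 1] gives
$$|\hat x|^2=e^{-\lambda/2}\,\frac{(\lambda/2)^n}{n!}\quad\text{on }S.$$
For $n=\lfloor\lambda/2\rfloor$ this is $\approx\lambda^{-1/2}$, by Stirling's formula. Hence $C_\theta(q,p)\gtrsim\lambda^{\frac1p-\frac14}$. ∎
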